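\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dmin}{\underline{d}}
\newcommand{\dmax}{\bar{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\begproof}{\noindent{\bf Proof. }}
\newcommand{\finproof}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\Large\sc A short proof of global regularity for reaction-diffusion systems with sub-quadratic growth}

\vspace*{15pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Caputo and Vasseur that mass-conserving reaction-diffusion systems with subquadratic growth have global smooth solutions on $\R^N$, for every $N$ and for data of any size. One explicit test function bounds a heat potential of the total mass. Inserting this bound in Duhamel's formula bounds the solution. The a priori estimate uses no entropy, iteration, interpolation inequality, or bound on a derivative of the solution. With half a page more, the same test function also gives the known global existence for quadratic and slightly superquadratic growth, with an explicit exponent.
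\end{abstract}

\medskip
\noindent{\bf Key words.} Reaction-diffusion systems. Global regularity. Heat kernel. Duality.

\medskip
\noindent{\bf AMS Subject classification.} 35K57, 35B45, 35A01.

\section{Introduction}

The subject of this paper is the existence, for all time, of smooth solutions to reaction-diffusion systems which preserve nonnegativity and total mass. Such systems are the basic models of chemical kinetics; see \cite{Pi} for a survey. If all species diffuse at the same rate, the sum of the concentrations solves the heat equation and stays bounded. If the rates differ, a control of the mass does not by itself exclude blow-up \cite{PiSc}, and one is led to restrict the growth of the reaction.

For $N\geq1$ and $P\geq1$, the unknown $a=(a_1,\dots,a_P)$ solves
\begin{equation}\label{system}
\left\{\begin{array}{ll}
\dt a_i-D_i\Delta a_i=Q_i(a), & \quad t>0,\ x\in\R^N,\\[0.2cm]
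a_i(0,x)=a_i^0(x), & \quad x\in\R^N,\quad 1\leq i\leq P.
\end{array}\right.
\end{equation}
The $D_i$ are positive constants, and we write
$$
\dmin=\min_i D_i,\qquad \dmax=\max_i D_i,\qquad \kappa=(2\dmax/\dmin)^{N/2}.
$$
The map $Q:\R^P\to\R^P$ is smooth. We suppose that, for some $0<\nu<2$ and $\Lambda>0$, it satisfies on $\R^P_+=[0,\infty)^P$
\begin{align}
& Q_i(a)\geq0\quad\hbox{whenever } a_i=0, \label{positivity}\\
& |\nabla Q_i(a)|\leq\Lambda|a|^{\nu-1}, \label{growth}\\
& \sum_{i=1}^P Q_i(a)=0. \label{mass}
\end{align}
These conditions express, in order, the preservation of nonnegativity, the subquadratic growth, and the conservation of mass.

Our purpose is a short proof of the main theorem of Caputo and Vasseur \cite[Theorem~1]{CaVa}, in the following form.

\begin{theo}\label{main}
Assume \eqref{positivity}, \eqref{growth} and \eqref{mass}, with $0<\nu<2$. For all nonnegative initial values $a_i^0\in C^\infty(\R^N)\cap L^\infty(\R^N)$, the system \eqref{system} has a unique smooth solution on $[0,\infty)\times\R^N$, and its components are nonnegative.
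\end{theo}

As in \cite{CaVa}, solutions are understood to be bounded on each strip $[0,T]\times\R^N$ on which they are defined; without some such condition, uniqueness fails already for the heat equation. The statement in \cite{CaVa} also assumes the entropy inequality $\sum_iQ_i(a)\ln a_i\leq0$, the sign condition \eqref{positivity} for all $a_i\leq 0$, and the integrability of $a_i^0(1+|x|+|\ln a_i^0|)$. We do not need these assumptions.

\medskip
The proof in \cite{CaVa} combines a De Giorgi iteration on the entropy, used earlier for $N\leq2$ in \cite{GoVa}, with a duality estimate in a weak norm and a rescaling. It was extended to quadratic growth in \cite{CGV}. A different approach goes back to Kanel \cite{Ka1,Ka2}, who had already treated conservative quadratic systems on $\R^N$ (for his work we rely on the accounts in \cite{So,FMT}). It was developed by Souplet \cite{So}, whose proof is the simplest earlier one that we know in arbitrary dimension, and by Fellner, Morgan and Tang \cite{FMT}. These authors bound the heat potentials of the densities for a diffusion coefficient larger than $\dmax$. They then recover the densities from the Laplacians of the potentials, through interpolation estimates for first and second derivatives. To reach quadratic growth they add either the entropy \cite{So} or a H\"older estimate for an equation with a rough coefficient \cite{Ka2,FMT}. More recently, Bouton, Desvillettes and Dietert gave short proofs for the quadratic system
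\begin{equation}\label{four}
Q_i(a)=(-1)^i(a_1a_3-a_2a_4),\qquad 1\leq i\leq4,
\end{equation}
in bounded domains of dimension $N\leq4$ \cite{BDD1} and $N\leq3$ \cite{BDD2}, by energy estimates and one-sided interpolation inequalities.

\medskip
Our observation is that the potential need not be differentiated, because it already controls the nonlinear term in Duhamel's formula. Put
$$
\rho=\sum_{i=1}^Pa_i,\qquad M_0=\sum_{i=1}^P\|a_i^0\|_{L^\infty(\R^N)},\qquad M=\sup_{[0,T]\times\R^N}\rho .
$$
One may take $\nu\geq1$, and then $Q_i(a)\leq\Lambda M^{\nu-1}\rho$. The heat kernel of each species is at most $\kappa$ times the heat kernel with coefficient $2\dmax$, and for the latter the potential of $\rho$ is at most $2M_0T$. Hence
$$
M\leq M_0+2P\kappa\Lambda M_0T\,M^{\nu-1},
$$
which bounds $M$ because $\nu-1<1$.

Taken separately, these ingredients are known. The bound on the potential is essentially Kanel's (see Step~2 of the proof in \cite{So}), and his method also ends with a sublinear inequality for the supremum. Testing the summed equations against a backward function is the duality method of \cite{PiSc}, which is used in \cite{CaVa} as well. The pointwise comparison of heat kernels is classical for two species with a reaction of one sign; see \cite{MaPi}, and \cite{DoAb} for a recent refinement. Our contribution is their direct combination, together with the explicit test function \eqref{phi}, which we have not seen used for this problem.

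This test function is homogeneous under the parabolic scaling, and it yields a monotonicity formula. As a result the argument goes past the quadratic case.

\begin{theo}\label{quadratic}
Let $\alpha=1/(2\kappa)$. The conclusion of Theorem~\ref{main} holds if $Q$ satisfies \eqref{positivity} and
$$
\sum_{j=1}^PQ_j(a)\leq0,\qquad Q_i(a)\leq\Lambda(1+|a|^{2+\alpha}),\qquad a\in\R^P_+,\ 1\leq i\leq P.
$$
\end{theo}

This covers \eqref{four} in every dimension. Global existence for growth $2+\alpha$, with $\alpha>0$ sufficiently small, was proved in \cite{FMT}, following \cite{Ka2}. Our proof of Theorem~\ref{quadratic} is in the appendix and is not needed for Theorem~\ref{main}. Unlike \cite{So,FMT}, we treat only the whole space.

\medskip
The second section recalls the heat kernel and the local theory, which reduces both theorems to a bound on $M$. The third section bounds the potential of $\rho$. The last section proves Theorem~\ref{main}.

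\section{Heat kernel and local solutions}

The heat kernel
$$
G_\sigma(x)=(4\pi\sigma)^{-N/2}e^{-|x|^2/(4\sigma)},\qquad\sigma>0,
$$
has integral $1$ and satisfies $\partial_\sigma G_\sigma=\Delta G_\sigma$. Since $\sigma^{N/2}G_\sigma(x)$ is nondecreasing in $\sigma$, for every $s>0$ we have
\begin{equation}\label{comparison}
G_\sigma\leq\kappa\,G_{2\dmax s}\qquad\hbox{if}\quad\dmin s\leq\sigma\leq2\dmax s.
\end{equation}
We write $*$ for convolution in $x$. The next lemma is the usual short time theory, which is also the starting point of \cite{CaVa}. We recall its proof for the reader's convenience.

\begin{lemm}\label{local}
Assume \eqref{positivity}, and let the $a_i^0$ be smooth, bounded and nonnegative. Then \eqref{system} has a unique maximal smooth solution, defined on $[0,T_0)\times\R^N$ with $0<T_0\leq\infty$. It is nonnegative, and it is unbounded if $T_0<\infty$. For $0<r\leq t<T_0$,
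\begin{equation}\label{duhamel}
a_i(t)=G_{D_ir}*a_i(t-r)+\int_0^rG_{D_is}*Q_i(a(t-s))\,ds.
\end{equation}
\end{lemm}

\begproof
Let $\lambda$ be a Lipschitz constant for the $Q_i$ on the cube $K=[0,M_0+1]^P$. By \eqref{positivity}, $Q_i(a)+\lambda a_i\geq0$ on $K$. So, for some $\tau>0$ depending only on $Q$ and on an upper bound for $M_0$, the map
$$
a\longmapsto\Big(e^{-\lambda t}G_{D_it}*a_i^0+\int_0^te^{-\lambda s}G_{D_is}*[Q_i(a)+\lambda a_i](t-s)\,ds\Big)_{1\leq i\leq P}
$$
sends $C([0,\tau]\times\R^N;K)$ into itself and is a contraction for the supremum norm. Its fixed point solves \eqref{system}. It is locally H\"older continuous up to $t=0$, because $a^0$ is smooth and the source is bounded, and it is then smooth by the local Schauder estimates for the heat equation \cite[Chapter~IV]{LSU}. The construction can be repeated, with a fixed time step, as long as the solution stays bounded. Finally, every bounded smooth solution satisfies \eqref{duhamel}, by uniqueness of bounded solutions of the heat equation. Gronwall's lemma then gives uniqueness for \eqref{system}.
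\finproof

\section{Duality with an explicit test function}

This section contains the only estimate that uses the control of the mass.

\begin{prop}\label{potential}
Let $a$ be the solution given by Lemma~\ref{local}, and assume that $\sum_iQ_i\leq0$ on $\R^P_+$. Then, for $0<t<T_0$,
\begin{equation}\label{potentialbound}
\int_0^tG_{2\dmax s}*\rho(t-s)\,ds\leq2M_0t\qquad\hbox{on }\R^N.
\end{equation}
\end{prop}

\begproof
For $s>0$, define
\begin{equation}\label{phi}
\varphi_s=\int_{\dmin s}^{2\dmax s}G_\sigma\,d\sigma .
\end{equation}
This function is positive, and its integral over $\R^N$ is at most $2\dmax s$. We have
$$
\partial_s\varphi_s=2\dmax\,G_{2\dmax s}-\dmin\,G_{\dmin s},\qquad
\Delta\varphi_s=G_{2\dmax s}-G_{\dmin s}.
$$
It is therefore a supersolution of all $P$ heat equations at once:
\begin{equation}\label{super}
(\partial_s-D_i\Delta)\varphi_s=(2\dmax-D_i)\,G_{2\dmax s}+(D_i-\dmin)\,G_{\dmin s}\geq\dmax\,G_{2\dmax s}.
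\end{equation}
Fix $t$, and a point $x$ at which all convolutions below are evaluated. Set
$$
F(s)=\varphi_s*\rho(t-s),\qquad0<s\leq t.
$$
The functions $a$ and $Q(a)$ are bounded on $[0,t]\times\R^N$, while $\varphi_s$ and its derivatives have Gaussian decay, locally uniformly in $s>0$. We may thus test \eqref{system} against $\varphi_s(x-\cdot)$, with all derivatives placed on the test function. Summing over $i$, we find
$$
F'(s)=\sum_{i=1}^P\big[(\partial_s-D_i\Delta)\varphi_s\big]*a_i(t-s)-\varphi_s*\sum_{i=1}^PQ_i(a(t-s)).
$$
Since $a_i\geq0$ and $\sum_iQ_i\leq0$, inequality \eqref{super} gives
\begin{equation}\label{Fprime}
F'(s)\geq\dmax\,G_{2\dmax s}*\rho(t-s).
\end{equation}
Moreover $0\leq F(s)\leq2\dmax s\|\rho(t-s)\|_{L^\infty}$, so that $F(0^+)=0$ and $F(t)\leq2\dmax M_0t$. Integrating \eqref{Fprime} over $(0,t)$ proves \eqref{potentialbound}.
\finproof

\section{Absorption argument}

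We now prove Theorem~\ref{main}.

We may assume that $1\leq\nu<2$. Indeed, if $\nu<1$, then $\nabla Q_i$ is bounded on $\R^P_+$, by \eqref{growth} for $|a|\geq1$ and by continuity for $|a|\leq1$. In that case \eqref{growth} holds with $\nu=1$ and a larger $\Lambda$. By \eqref{positivity} and \eqref{mass}, the numbers $Q_i(0)$ are nonnegative with sum zero, so they vanish. The mean value theorem then gives
\begin{equation}\label{Qbound}
Q_i(a)\leq\Lambda|a|^\nu\leq\Lambda(a_1+\dots+a_P)^\nu,\qquad a\in\R^P_+.
\end{equation}

Let $a$ be the solution given by Lemma~\ref{local}. Fix $0<T<T_0$, and let $M$ be the supremum of $\rho$ on $[0,T]\times\R^N$, which is finite. On this strip, $Q_i(a)\leq\Lambda M^{\nu-1}\rho$ by \eqref{Qbound}. For $0<t\leq T$, we use \eqref{duhamel} with $r=t$, then \eqref{comparison}, then \eqref{potentialbound}:
\begin{align*}
a_i(t)&\leq\|a_i^0\|_{L^\infty}+\Lambda M^{\nu-1}\int_0^tG_{D_is}*\rho(t-s)\,ds\\
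&\leq\|a_i^0\|_{L^\infty}+\kappa\Lambda M^{\nu-1}\int_0^tG_{2\dmax s}*\rho(t-s)\,ds\\
&\leq\|a_i^0\|_{L^\infty}+2\kappa\Lambda M_0T\,M^{\nu-1}.
\end{align*}
Summing over $i$ and taking the supremum, we obtain
$$
M\leq M_0+2P\kappa\Lambda M_0T\,M^{\nu-1}.
$$
One of the two terms on the right is at least $M/2$. As $\nu<2$, it follows that
$$
M\leq\max\Big\{2M_0,\ (4P\kappa\Lambda M_0T)^{\frac1{2-\nu}}\Big\}.
$$
If $T_0$ were finite, this would bound $a$ on $[0,T_0)\times\R^N$, contrary to Lemma~\ref{local}. Hence $T_0=\infty$. Smoothness, uniqueness and nonnegativity are part of that lemma, so Theorem~\ref{main} is proved.
\finproof

\appendix
\section{Proof of Theorem \ref{quadratic}}

We first improve \eqref{potentialbound} on short time intervals. Let $F$ be as in the proof of Proposition~\ref{potential}. By \eqref{comparison}, $\varphi_s\leq2\kappa\dmax s\,G_{2\dmax s}$, so \eqref{Fprime} gives $F(s)\leq2\kappa sF'(s)$. Since $\alpha=1/(2\kappa)$, this says that $s^{-\alpha}F(s)$ is nondecreasing. Therefore, for $0<r\leq t<T_0$,
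\begin{equation}\label{decay}
\int_0^rG_{2\dmax s}*\rho(t-s)\,ds\leq\frac{F(r)}{\dmax}\leq\Big(\frac rt\Big)^{\alpha}\frac{F(t)}{\dmax}\leq2M_0\,t^{1-\alpha}r^\alpha .
\end{equation}

Fix $0<T<T_0$ and let $M$ be the supremum of $\rho$ on $[0,T]\times\R^N$. To bound $M$ we may suppose that $M\geq1$. Then $Q_i(a)\leq L/P$ on this strip, where $L=2P\Lambda M^{2+\alpha}$, and \eqref{duhamel} yields
\begin{equation}\label{short}
\rho(t)\leq\sum_{i=1}^PG_{D_is}*a_i(t-s)+Ls,\qquad0<s\leq t\leq T.
\end{equation}
Choose $r=M/(2L)=(4P\Lambda M^{1+\alpha})^{-1}$. If $t\leq r$, we take $s=t$ in \eqref{short} and get $\rho(t)\leq M_0+M/2$. If $t>r$, we average \eqref{short} over $s\in(0,r)$. With \eqref{comparison} and \eqref{decay}, this gives
$$
\rho(t)\leq\frac\kappa r\int_0^rG_{2\dmax s}*\rho(t-s)\,ds+Lr\leq2\kappa M_0\Big(\frac Tr\Big)^{1-\alpha}+\frac M2 .
$$
Taking the supremum over both cases and absorbing $M/2$, we arrive at
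$$
M\leq2M_0+4\kappa M_0\,(4P\Lambda T)^{1-\alpha}\,M^{1-\alpha^2}.
$$
The exponent $1-\alpha^2$ is less than $1$, so $M$ stays bounded as long as $T$ does. By Lemma~\ref{local}, $T_0=\infty$.
\finproof

\end{document}
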